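\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

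\title{The local Torelli problem and Klein four covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic two, the Torelli morphism of coarse
moduli schemes embeds the locus of ordinary non-hyperelliptic curves
if and only if the genus is at most five. In every higher genus it
even induces an inseparable extension of residue fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper solves the local Torelli problem for ordinary
non-hyperelliptic curves in characteristic two. The method is to find
coordinates on deformation spaces which are permuted by wild
automorphisms.

The local Torelli problem asks whether the Torelli morphism
$t\colon M_g\to A_g$ of coarse moduli schemes is an immersion. Oort
and Steenbrink \cite{OS} proved that it is one in characteristic zero,
and in characteristic $p>2$ at curves with no automorphism of order
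$p$. They also proved that it is not one when $p=2$ and $g\ge5$
\cite[Corollaries 3.2 and 5.3]{OS}. This failure already occurs at the
general hyperelliptic curve (Remark \ref{rem:hyp}), where the map of
deformation spaces is itself ramified. To our knowledge, two questions
have remained open in characteristic two.
\begin{itemize}
\item Is $t$ an immersion at non-hyperelliptic curves, where the
deformation space of the curve does embed into that of its Jacobian?
\item Does $t$ at least preserve residue fields? In other words, on
each subvariety of $M_g$, are the moduli of the curve rational
functions of the moduli of its Jacobian?
\end{itemize}

Both answers are negative. We work over an algebraically closed field
$k$ of characteristic two, and write $M_g^{\circ}\subset M_g$ for the
open subscheme of ordinary non-hyperelliptic curves and $k(x)$ for the
residue field of a point $x$.

\begin{thm}\label{thm:intro}
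For $g\ge3$, the following are equivalent.
\begin{enumerate}
\item The restriction of $t$ to $M_g^{\circ}$ is an immersion.
\item For every point $x$ of the scheme $M_g^{\circ}$, we have
$k(x)=k(t(x))$.
\item $g\le5$.
\end{enumerate}
\end{thm}

The failure of (2) is stronger than that of (1). It says that for
$g\ge6$ there is no stratification of $M_g$ such that $t$ embeds every
stratum. The theorem leaves open what happens at non-ordinary
non-hyperelliptic curves of genus four and five, and we do not decide
whether $t$ is an immersion on the whole of $M_4$.

The counterexamples are weakly ramified $(\ZZ/2)^2$-covers which are
totally ramified at each branch point and have the same local action
at all of them. We call these \emph{balanced Klein covers}. The
simplest non-hyperelliptic ones are the curves
\[
z^4+z=\sum_{i=1}^{r}\frac{b_i}{x-c_i}\qquad(r\ge3)
\]
of genus $3r-3$. For a balanced Klein cover, let $\xi$ be the sum of
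the suitably normalized Schiffer variations at the ramification
points. We prove three facts about it.
\begin{itemize}
\item Some invariant function on the deformation space of the curve
has nonzero derivative along $\xi$.
\item Every invariant function on the deformation space of the
Jacobian has zero derivative along $\xi$.
\item The vector $\xi$ is tangent to the locus of balanced Klein
covers, and this locus is smooth.
\end{itemize}
It follows that $t$ is inseparable on the image of this locus in
$M_g$. In the other direction, Serre--Tate coordinates show that
balanced Klein covers are the only obstruction on $M_g^{\circ}$, as
long as no point of the curve has a stabilizer of order divisible by
eight. The precise statements are Theorems \ref{thm:negative} and
\ref{thm:positive}.

Inseparability is known to occur in two neighboring situations.
Sekiguchi \cite{Se} showed that the field of moduli of a curve can be
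a nontrivial inseparable extension of its residue field on $M_g$ (see
also \cite[section 1.7]{Hu}). Landesman \cite{La} showed that in
characteristic two the Torelli morphism of stacks is inseparable on
the hyperelliptic locus when $g>2$. Neither statement compares the
residue fields of the two coarse schemes. Our preparatory results on
weakly ramified actions are close to work of Bertin and M\'ezard
\cite{BM}, Cornelissen and Kato \cite{CK}, K\"ock \cite{Ko}, and
K\"ock and Kontogeorgis \cite{KK}. We indicate the overlap where it
occurs, and include proofs of the cases that we need.

Section \ref{sec:conv} fixes notation. Section \ref{sec:perm} gives a
criterion for the existence of permutation coordinates, and section
\ref{sec:weak} verifies it for weakly ramified actions. In section
\ref{sec:klein} we construct balanced Klein covers and prove the first
two facts above. The third is proved in section \ref{sec:locus}.
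Section \ref{sec:ST} produces invariant functions from Serre--Tate
coordinates, and section \ref{sec:main} contains the proofs of the
main results.

\section{Convention and notation}\label{sec:conv}

\subsection{}

The field $k$ is algebraically closed of characteristic two. Curves
are smooth, projective and connected over $k$. The letter $C$ always
denotes a curve of genus $g\ge2$, with canonical sheaf $\omega$ and
principally polarized Jacobian $J$. The schemes $M_g$ and $A_g$ are
the coarse moduli schemes over $k$.

\subsection{}\label{sub:imm}

The morphism $t$ is injective on geometric points, and it is proper
over the open subscheme of $A_g$ of indecomposable principally
polarized abelian varieties (see \cite[section 1]{MO}). In particular
the extensions $k(x)/k(t(x))$ are finite and purely inseparable. We
say that $t$ is an \emph{immersion at} a closed point if the map of
complete local rings there is surjective. Since a finite, radicial and
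unramified morphism is a closed immersion, the restriction of $t$ to
an open subscheme is an immersion if and only if $t$ is an immersion
at each of its closed points.

\subsection{}\label{sub:def}

Let $R$ and $S$ be the universal deformation rings of $C$ and $J$ over
$k$. They are power series rings, the group $\Delta=\Aut(C)$ acts on
both, and there is an equivariant map $S\to R$. We use the following
standard facts (see \cite{OS} and \cite[section 2.1]{La}).
\begin{itemize}
\item We have $\fm_R/\fm_R^2=H^0(\omega^2)$ and
$\fm_S/\fm_S^2=\Sym^2H^0(\omega)$, the space of quadratic forms on the
dual of $H^0(\omega)$. The map between them is the multiplication map
$\mu$. It is surjective if $C$ is not hyperelliptic.
\item The complete local rings of $M_g$ at $[C]$ and of $A_g$ at $[J]$
are $R^{\Delta}$ and $S^{\Delta}$. Indeed $\Aut(J)$ is generated by
$\Delta$ and $-1$, and $-1$ acts trivially on $S$.
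\end{itemize}
For $f\in R$, we write $df\in H^0(\omega^2)$ for the class of
$f-f(0)$. For $f\in S$, we use the same symbol for the differential of
the image of $f$ in $R$.

\subsection{}\label{sub:schiffer}

Let $P\in C$ and let $u$ be a uniformizer of $\widehat{\cO}_{C,P}$.
The functional
\[
H^0(\omega^2)\to k,\qquad \phi\mapsto(\phi/du^2)(P)
\]
is a tangent vector of $\Spf R$, called the \emph{Schiffer variation}
at $(P,u)$. By Serre duality, it is the deformation over
$k[\eps]/(\eps^2)$ obtained by gluing the trivial deformation of
$C\setminus\{P\}$ to $\Spec k[\eps][[u']]$ by $u'=u+\eps/u$.

\subsection{}\label{sub:modules}

If $H$ is a finite $2$-group, then $k[H]$ is local and self-injective
with one-dimensional socle. A finite-dimensional $k[H]$-module $V$
therefore embeds into a free module of rank $\dim V^H$. Thus
$\dim V\le|H|\dim V^H$, and in the case of equality $V$ is free, hence
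injective.

\section{Permutation coordinates}\label{sec:perm}

A wild action on a power series ring is usually not linearizable. In
this section we give a criterion under which it is. For an
automorphism $\sigma$ of a ring, let $I_\sigma$ be the ideal generated
by all $\sigma f-f$.

\subsection{}

\begin{lem}\label{lem:linearize}
Let an elementary abelian $2$-group $H$ act by $k$-algebra
automorphisms on a power series ring $A$ over $k$ with maximal ideal
$\fm$. Suppose that
\begin{enumerate}
\item $A/I_\sigma$ is regular for every $\sigma\in H$, and
\item $\fm/\fm^2$ has a basis $(e_i)_{i\in\Omega}$ indexed by an
$H$-set $\Omega$, with $\sigma e_i=e_{\sigma i}$.
\end{enumerate}
Then the $e_i$ lift to elements $x_i\in\fm$ with
$\sigma x_i=x_{\sigma i}$ for all $\sigma$ and $i$.
\end{lem}

\begin{proof}
Suppose that we have lifts with $\sigma x_i\equiv x_{\sigma i}$ modulo
$\fm^n$ for some $n\ge2$. It is enough to change them by elements of
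$\fm^n$ so that the congruences hold modulo $\fm^{n+1}$. The module
$V=\fm^n/\fm^{n+1}$ has as a basis the monomials of degree $n$ in the
$e_i$, and $H$ permutes them. Fix $i$, let $L\subset H$ be its
stabilizer, and consider the cocycle
\[
c\colon L\to V,\qquad c(\sigma)=\sigma x_i-x_i .
\]

We claim that every monomial fixed by $\sigma$ has coefficient zero in
$c(\sigma)$. The cotangent space of $A/I_\sigma$ is the space of
$\sigma$-coinvariants of $\fm/\fm^2$. By (1), the associated graded
ring of $A/I_\sigma$ is therefore the polynomial ring whose variables
are the $\sigma$-orbits in $\Omega$. The image of $c(\sigma)$ in this
ring is zero, because $\sigma x_i-x_i\in I_\sigma$. The cocycle
relation shows that $c(\sigma)$ is $\sigma$-invariant, so the images
of its terms which are not fixed by $\sigma$ cancel in pairs. Distinct
$\sigma$-fixed monomials have distinct images, since their exponents
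are constant on $\sigma$-orbits. This proves the claim.

By Shapiro's lemma, $H^1(L,V)=\bigoplus_w\Hom(L_w,k)$, where $w$ runs
over representatives of the $L$-orbits of monomials. The component of
$c$ at $w$ sends $\sigma\in L_w$ to the coefficient of $w$ in
$c(\sigma)$. Hence $c$ is a coboundary. After changing $x_i$ by an
element of $\fm^n$, it is $L$-invariant modulo $\fm^{n+1}$. We replace
the other $x_j$ in its orbit by translates of $x_i$, and do the same
for every orbit.
\end{proof}

\subsection{}

For deformation rings of curves, the first condition is automatic.
This is known from \cite{BM}.

\begin{lem}\label{lem:involution}
For every involution $\sigma$ of $C$, the ring $R/I_\sigma$ is
regular.
\end{lem}

\begin{proof}
This ring classifies the deformations of $C$ to which $\sigma$
extends. The extension is unique and is an involution. Let
$(\cC,\sigma)$ be such a deformation over an Artin local $k$-algebra
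$A$, and let $A'\to A$ be a small extension. We have to lift it to
$A'$.

At a fixed point, write the complete local ring of $\cC$ as $A[[u]]$
and put $s=u\cdot\sigma u$. Then $A[[u]]$ is free over $A[[s]]$ with
basis $1,u$. Since $\sigma u-u$ is not a zero divisor, the ring of
invariants is $A[[s]]$. It follows that $\cY=\cC/\sigma$ is a
deformation of $Y=C/\sigma$, that $\cC\to\cY$ is finite and flat of
degree two, and that $\sigma f=\Tr(f)-f$.

Lift $\cY$ to $\cY'$ over $A'$. The obstruction to lifting $\cC$ to a
flat $\cY'$-scheme lies in $\Ext^2(L_{C/Y},\cO_C)$, where $L_{C/Y}$ is
the cotangent complex \cite[III.2.1]{Il}. As $C\to Y$ is separable,
this complex is quasi-isomorphic to the coherent sheaf $\Omega_{C/Y}$.
The group vanishes because $C$ is a smooth curve. A lift is finite and
flat of degree two over $\cY'$, so it has the involution
$f\mapsto\Tr(f)-f$, which extends $\sigma$.
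\end{proof}

\section{Weakly ramified actions}\label{sec:weak}

We now verify the second condition of Lemma \ref{lem:linearize} for
weakly ramified actions with small stabilizers.

\subsection{}\label{sub:weak}

Let $H\subset\Aut(C)$ be a $2$-group. The stabilizer $H_P$ of a point
$P$ acts trivially on the cotangent line at $P$. So for a uniformizer
$u$ at $P$ we can write
\[
\sigma u=u+\lambda_P(\sigma)u^2+\cdots\qquad(\sigma\in H_P).
\]
The map $\lambda_P\colon H_P\to k$ is a homomorphism. Replacing $u$ by
$cu+\cdots$ replaces $\lambda_P$ by $c^{-1}\lambda_P$.

\begin{defn}
The action of $H$ is \emph{weakly ramified} if every $\lambda_P$ is
injective.
\end{defn}

In this case $H_P$ is elementary abelian, and the different exponent
of $C\to C/H$ at $P$ is $2(|H_P|-1)$. By a theorem of Nakajima
\cite[Theorem 2]{Na}, every action on an ordinary curve is weakly
ramified.

\subsection{}

The freeness in the next proposition is a case of K\"ock's theorem on
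projective Riemann--Roch spaces \cite{Ko}. That theorem was applied to
deformations of curves in \cite{KK}.

\begin{prop}\label{prop:module}
Suppose that $H$ is weakly ramified and that $|H_P|\le4$ for all $P$.
Let $B$ be the set of points with nontrivial stabilizer. Then the
evaluation map
\[
H^0(\omega^2)\to\bigoplus_{P\in B}\omega^2|_P
\]
is surjective and its kernel is a free $k[H]$-module. Its target is
isomorphic to the permutation module $k[B]$.
\end{prop}

\begin{proof}
The last assertion holds because $H_P$ acts trivially on
$\omega^2|_P$. Let $h$ be the genus of $Y=C/H$. Let $E_2$ and $E_4$ be
the reduced divisors of branch points of index two and four, and let
$s$ and $r$ be their degrees. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
2g-2=|H|\,\bigl(2h-2+s+\tfrac32r\bigr).
\end{equation}
Put $\cL=\omega^2(-B)$ and $n=3h-3+s+2r$. Since $|B|=|H|(s/2+r/4)$, we
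get
\[
\chi(\cL)=3g-3-|B|=|H|\,n .
\]

A rational quadratic differential on $Y$ of order $m$ at a branch
point of index $e$ pulls back to one of order $em+4(e-1)$. Hence
\[
H^0(\cL)^H=H^0\bigl(Y,\omega_Y^2(E_2+2E_4)\bigr).
\]
By \eqref{eq:RH} the sheaf on the right has degree greater than
$2h-2$, so this space has dimension $n$. From section
\ref{sub:modules}, $\dim H^0(\cL)\le|H|\,n=\chi(\cL)$. Therefore
$H^1(\cL)=0$, equality holds, and $H^0(\cL)$ is free.
\end{proof}

\begin{cor}\label{cor:coordinates}
If moreover $H$ is elementary abelian, then $R$ has a system of
coordinates permuted by $H$. It consists of free orbits and of
functions $z_P$, $P\in B$, such that $dz_P$ is nonzero at $P$ and
vanishes at the other points of $B$. In particular, the fixed
subscheme of $H$ in $\Spf R$ is formally smooth.
\end{cor}

\begin{proof}
The evaluation map splits, its kernel being injective. Now apply
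Lemmas \ref{lem:linearize} and \ref{lem:involution}.
\end{proof}

\begin{rem}\label{rem:hyp}
For a general hyperelliptic curve, $\Aut(C)$ has order two and acts
trivially on $S$. By the corollary, it fixes $g+1$ coordinates of $R$
and exchanges $g-2$ pairs. The ring of invariants then needs
$g(g+1)/2$ generators of degree at most two, and for $g\ge5$ it needs
cubic generators as well \cite{Ri}. So it is not a quotient of $S$.
This recovers \cite[Corollary 5.3]{OS}, and will not be used below.
\end{rem}

\section{Klein covers}\label{sec:klein}

In this section we compare the invariant functions on the two
deformation spaces to first order. From here on $G$ is the group
$(\ZZ/2)^2$, with generators $\sigma_1$ and $\sigma_2$, and
$N=\sum_{\sigma\in G}\sigma$.

\subsection{}\label{sub:klein}

\begin{defn}
A \emph{Klein cover} is a curve $C$ with a faithful and weakly
ramified $G$-action which has a fixed point and is free outside its
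fixed points $P_1,\dots,P_r$. It is \emph{balanced} if the
homomorphisms $\lambda_i=\lambda_{P_i}\colon G\to k$ are all
proportional.
\end{defn}

If $Y=C/G$ has genus $h$, then \eqref{eq:RH} gives
\begin{equation}\label{eq:genus}
g=4h+3r-3 .
\end{equation}
The following normal form is well known (see \cite{CK}).

\begin{lem}\label{lem:normal}
Any uniformizer of $\widehat{\cO}_{C,P_i}$ is congruent, modulo its
square, to a uniformizer $u_i$ with
\begin{equation}\label{eq:normal}
\sigma(1/u_i)=1/u_i+\lambda_i(\sigma)\qquad(\sigma\in G).
\end{equation}
\end{lem}

\begin{proof}
Let $u$ be the given uniformizer, $L=k((u))$, $K=L^G$ and
$\lambda=\lambda_i$. By the additive Hilbert 90, there is $z\in L$
with $\sigma z=z+\lambda(\sigma)$. Since $z\notin K$ and $K$ is
closed, we may suppose that $z$ has the largest valuation in $z+K$.
This valuation $-n$ is not divisible by four, and $n>0$ because $G$
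acts trivially on the residue field. Write
$z=\alpha u^{-n}+\beta u^{1-n}+\cdots$ with $\alpha\ne0$.

If $n\equiv2\bmod4$, then
\[
\sigma z-z=\bigl(\alpha\lambda(\sigma)^2+\beta\lambda(\sigma)\bigr)
u^{2-n}+\cdots .
\]
So $\alpha X^2+\beta X$ (if $n>2$) or $\alpha X^2+(\beta+1)X$ (if
$n=2$) vanishes at the four elements of $\lambda(G)$, which is
impossible. Thus $n$ is odd, and
$\sigma z-z=\alpha\lambda(\sigma)u^{1-n}+\cdots$. This forces $n=1$
and $\alpha=1$. We take $u_i=1/z$.
\end{proof}

We always choose the $u_i$ as in \eqref{eq:normal}, and write $\xi_i$
for the Schiffer variation at $(P_i,u_i)$. It is $G$-invariant. When
$C$ is balanced, we also scale the $u_i$ so that
$\lambda_1=\dots=\lambda_r=:\lambda$, and put
\[
\xi:=\xi_1+\dots+\xi_r .
\]

\subsection{}

\begin{lem}\label{lem:residue}
Let $C$ be a balanced Klein cover and let $\eta\in H^0(\omega)$
satisfy $N\eta=0$. Then
\[
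\sum_{i=1}^r\Res_{P_i}(\eta/u_i^m)=0\qquad(m=1,2).
\]
\end{lem}

\begin{proof}
The map $\sigma\mapsto\lambda(\sigma)^m$ is additive, so there is
$z\in k(C)$ with $\sigma z=z+\lambda(\sigma)^m$. For each $y\in Y$,
choose an element $w_y$ with the same transformation rule in the
product of the completions of $k(C)$ at the points over $y$, as
follows. If $y$ lies under $P_i$, take $w_y=1/u_i^m$. Otherwise the
fiber is a free orbit, and we take $w_y$ with constant components.

The difference $z-w_y$ is invariant, so it belongs to the completion
of $k(Y)$ at $y$. The trace of $\eta$ to $Y$ is zero, since its
pull-back is $N\eta$. Therefore
\[
\sum_{P\mapsto y}\Res_P\bigl((z-w_y)\eta\bigr)
=\Res_y\bigl((z-w_y)\Tr\eta\bigr)=0 .
\]
Summing over $y$ and applying the residue theorem to $z\eta$, we
obtain the lemma.
\end{proof}

\begin{prop}\label{prop:xi}
Let $C$ be a balanced Klein cover.
\begin{enumerate}
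\item There is $f\in R^G$ with $\xi(df)\ne0$.
\item For every $f\in S^G$, we have $\xi(df)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take the function $z_{P_1}$ of Corollary
\ref{cor:coordinates}.

For (2), let $V$ be the dual of $H^0(\omega)$ and let $v_i\in V^G$ be
the functional $\eta\mapsto(\eta/du_i)(P_i)$. We have $df=\mu(Q)$ for
a $G$-invariant quadratic form $Q$ on $V$, so
\[
\xi(df)=\sum_iQ(v_i).
\]
Let $b$ be the polar bilinear form of $Q$. The linear form
$b(v_i,\cdot)$ is an invariant element of $H^0(\omega)$. Such an
element is the pull-back of a rational differential on $Y$. If it is
nonzero, its order at $P_j$ is congruent to $6$ modulo $4$, and so it
vanishes at $P_j$. Thus $b(v_i,v_j)=0$ for all $i$ and $j$, and
$\xi(df)=Q(v)$ with $v=\sum v_i$.

By Lemma \ref{lem:residue}, $v$ annihilates the kernel of $N$ on
$H^0(\omega)$. Hence $v=Nw$ for some $w\in V$. Put $w'=w+\sigma_2w$,
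so that $v=w'+\sigma_1w'$. Since $Q(w')=Q(\sigma_1w')$, we get
\[
Q(v)=b(w',\sigma_1w')=b(w,\sigma_1w')+b(\sigma_2w,\sigma_1w').
\]
The two terms on the right are equal, because $\sigma_2$ preserves $b$
and fixes $\sigma_1w'$. Hence $Q(v)=0$.
\end{proof}

\subsection{}

To pass to the coarse moduli schemes, we need covers with no further
automorphisms.

\begin{prop}\label{prop:exist}
For every $g\ge6$, there is an ordinary non-hyperelliptic balanced
Klein cover $C$ of genus $g$ with $\Aut(C)=G$.
\end{prop}

\begin{proof}
Write $g=4h+3r-3$ with $h\in\{0,1,2\}$. Then $r\ge3-h$. Choose an
ordinary curve $Y$ of genus $h$ and distinct points $y_1,\dots,y_r$
such that only the identity of $Y$ fixes all of them. The group $\Phi$
of automorphisms of $Y$ preserving $\{y_1,\dots,y_r\}$ is finite. Let
$K_y$ be the completion of $k(Y)$ at $y$, and $\cO_y$ its valuation
ring. For each $i$, choose a principal part
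$b_i\in K_{y_i}/\cO_{y_i}$ with a simple pole, in such a way that no
element of $\Phi$ carries $\FF_4^{\times}b_i$ to $\FF_4^{\times}b_j$
for $i\ne j$. Choosing the $b_i$ in turn, this excludes only finitely
many values at each step.

The map $e\mapsto e^4+e$ is surjective on
\[
H^1(Y,\cO_Y)=\operatorname{coker}\Bigl(k(Y)\to\bigoplus_yK_y/\cO_y\Bigr),
\]
being an \'etale endomorphism of a vector group. So there are
$f\in k(Y)$ and $e_y\in K_y$ such that $f+e_y^4+e_y$ has principal
part $b_i$ for $y=y_i$ and is integral for all other $y$. Let $C\to Y$
be the cover defined by
\[
z^4+z=f,
\]
with $G=\FF_4$ acting by translations of $z$. It is \'etale outside
the $y_i$. It is totally ramified over $y_i$, where $1/(z+e_{y_i})$ is
a uniformizer satisfying \eqref{eq:normal} with $\lambda_i$ the
inclusion of $\FF_4$ in $k$. Thus $C$ is a balanced Klein cover of
genus $g$. By the Deuring--Shafarevich formula its $2$-rank is
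$1+4(h-1)+3r=g$, so it is ordinary.

The three intermediate double covers are given by $v^2+v=cf$ with
$c\in\FF_4^{\times}$, where $v=cz+c^2z^2$. At $y_i$, the
Artin--Schreier class of $cf$ has a representative with principal part
$cb_i$. Since an element $v^2+v$ of $K_{y_i}$ never has a simple pole,
the set $\FF_4^{\times}b_i$ is determined by the cover. An
automorphism of $C$ normalizing $G$ therefore induces an element of
$\Phi$ which permutes these sets, and such an element is the identity.
Thus $G$ is its own normalizer in $\Aut(C)$.

It follows that $G$ is a Sylow subgroup. By Burnside's normal
complement theorem, $\Aut(C)=O\rtimes G$ with $O$ of odd order.
Suppose that $o\in O$ commutes with some $\sigma\in G\setminus\{1\}$.
Then $o$ permutes the fixed points $P_i$ of $\sigma$, so $oGo^{-1}$
fixes $P_1$. The stabilizer of a point has a unique Sylow
$2$-subgroup, its wild inertia group. Hence $oGo^{-1}=G$ and $o=1$.
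Each of $\sigma_1$, $\sigma_2$ and $\sigma_1\sigma_2$ thus acts on $O$
without nontrivial fixed elements, and therefore by inversion. This
forces $O=1$.

Finally, the quotient of $C$ by each of its three involutions has
genus $2h+r-1>0$, so $C$ is not hyperelliptic.
\end{proof}

\section{The balanced locus}\label{sec:locus}

Proposition \ref{prop:xi} concerns a single tangent vector. To obtain
a statement about residue fields, we show that this vector is tangent
to a smooth family of balanced covers.

\subsection{}\label{sub:family}

Let $C$ be a Klein cover with $\Aut(C)=G$. The scheme $M_g$ is the
quotient, by a finite group, of the smooth fine moduli scheme of
curves with level three structure. The stabilizer of a point there is
the automorphism group of the corresponding curve. Choose a point $c$
over $[C]$ and consider the fixed subscheme of its stabilizer $G$. By
Corollary \ref{cor:coordinates}, it is smooth at $c$. Let $Z$ be a
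smooth connected \'etale neighborhood of $c$ in it, small enough that
every fiber of the universal curve $\cC\to Z$ has automorphism group
exactly $G$. At each closed point, the tangent space of $Z$ consists
of the $G$-invariant first order deformations of the fiber.

\begin{lem}\label{lem:family}
After refining $Z$, there are disjoint relative Cartier divisors
$D_1,\dots,D_r$ of degree two on $\cC$ whose union is the fixed
subscheme of every $\sigma\in G\setminus\{1\}$. Every closed fiber is
a Klein cover, with one fixed point on each $D_i$.
\end{lem}

\begin{proof}
The fixed subscheme of $\sigma$ is a relative Cartier divisor whose
fiber at $c$ is $\sum2P_i$. After refining $Z$, it is a disjoint union
of divisors $D_{\sigma,i}\ni P_i$ of degree two, and $D_{\sigma,i}$ is
disjoint from $D_{\tau,j}$ whenever $i\ne j$. A fixed point of an
involution has multiplicity at least two. So every closed fiber of
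$D_{\sigma,i}$ is $2P$ for a single point $P$. In particular
$D_{\sigma,i}$ is connected. It is then $G$-stable, because $G$ is
abelian and fixes $P_i$. Hence $P$ is fixed by $G$, and the three
divisors $D_{\sigma,i}$ have the same closed fibers. As $Z$ is
reduced, they are equal.
\end{proof}

\subsection{}

Let $I_i$ be the ideal sheaf of $D_i$. For $\sigma\ne1$, the
derivation $f\mapsto\sigma f-f$ with values in $I_i/I_i^2$ gives an
isomorphism of invertible sheaves on $D_i$,
\[
\delta_\sigma\colon\Omega_{\cC/Z}|_{D_i}\to I_i/I_i^2 .
\]
The ratio $\delta_{\sigma_1}/\delta_{\sigma_2}$ is a unit on $D_i$. In
terms of a local coordinate $u$, it is $(\sigma_1u-u)/(\sigma_2u-u)$.

\begin{defn}
We define $a_i\in\cO(Z)^{\times}$ to be the norm of
$\delta_{\sigma_1}/\delta_{\sigma_2}$ from $D_i$ to $Z$. The
\emph{balanced locus} $Z_0\subset Z$ is the closed subscheme defined
by $a_1=\dots=a_r$.
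\end{defn}

The construction commutes with base change. At a closed point, $a_i$
takes the value $(\lambda_i(\sigma_1)/\lambda_i(\sigma_2))^2$. So the
closed points of $Z_0$ are exactly those whose fibers are balanced.

\begin{lem}\label{lem:derivative}
At every closed point of $Z$, the derivative of $a_i$ along $\xi_j$ is
zero for $i\ne j$, and is $a_j\lambda_j(\sigma_1\sigma_2)^2\ne0$ for
$i=j$.
\end{lem}

\begin{proof}
We use the description of $\xi_j$ in section \ref{sub:schiffer}, with
$u=u_j$ and $u'=u+\eps/u$. Let $G$ act in the constant way on the
complement of $P_j$. Put $l=\lambda_j(\sigma)$, so that
$\sigma u=u/(1+lu)$. Using $u=u'+\eps/u'$ and $u^2=u'^2$, we find
\[
\sigma u'-u'=\frac{lu^2}{1+lu}+\eps l
=(u'^2+\eps)\cdot\frac{l}{1+lu'}\Bigl(1+\frac{\eps l^2}{1+lu'}\Bigr).
\]
This lies in $k[\eps][[u']]$. Hence the constant action extends to the
whole deformation, and it is the unique lift of the $G$-action. This
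proves the assertion for $i\ne j$.

The formula also shows that $D_j$ is defined by $u'^2+\eps$. The norm
from $k[\eps][u']/(u'^2+\eps)$ to $k[\eps]$ is the squaring map. The
unit multiplying $u'^2+\eps$ above therefore has norm
$l^2/(1+\eps l^2)$. So the value of $a_j$ on the deformation is
\[
\frac{\lambda_j(\sigma_1)^2}{\lambda_j(\sigma_2)^2}
\Bigl(1+\eps\bigl(\lambda_j(\sigma_1)+\lambda_j(\sigma_2)\bigr)^2\Bigr).
\qedhere
\]
\end{proof}

\begin{cor}\label{cor:tangent}
The scheme $Z_0$ is smooth. At each of its closed points, the vector
$\xi$ is tangent to $Z_0$.
\end{cor}

\begin{proof}
By the lemma, the differentials of $a_1,\dots,a_r$ are linearly
independent everywhere on $Z$. At a balanced cover, all the $a_i$ have
the same derivative along $\xi$.
\end{proof}

\section{Serre--Tate coordinates}\label{sec:ST}

In this section $C$ is ordinary and not hyperelliptic. We show that,
outside the balanced case, $S$ has invariant elements whose
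differentials take prescribed values at the fixed points.

\subsection{}

Let $T$ be the $2$-adic Tate module of $J(k)$, a free $\ZZ_2$-module
of rank $g$. The map $d\log\colon J[2](k)\to H^0(\omega)$ induces an
isomorphism $T\otimes k\to H^0(\omega)$, which we write as
$e\mapsto\eta_e$. It is compatible with pull-back along maps of
curves. By the theorem of Serre and Tate, $\Spf S$ is canonically the
formal torus $\Hom(\Sym^2T,\widehat{\mathbb{G}}_m)$. Thus there is an
$\Aut(C)$-equivariant homomorphism
\[
q\colon\Sym^2T\to1+\fm_S,
\qquad\text{and}\qquad dq(e\cdot e')=\eta_e\eta_{e'}
\]
by Katz's formula for the Kodaira--Spencer map
\cite[Theorems 2.1 and 3.7.1]{Ka}.

\begin{lem}\label{lem:values}
Let $\sigma$ be an involution of $C$ with fixed points
$Q_1,\dots,Q_n$, $n\ge1$. Trivialize $\omega$ at these points by means
of uniformizers. Then the vectors $(\eta_e(Q_i))_i$, for $e\in T$ with
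$\sigma e=-e$, span the hyperplane
\[
W_\sigma=\Bigl\{(x_i)\in k^n\Bigm|\sum_ix_i/\lambda_{Q_i}(\sigma)=0\Bigr\}.
\]
\end{lem}

\begin{proof}
Let $\pi\colon C\to C'=C/\sigma$ be the quotient map. The different
exponents being two, $H^0(\omega)^\sigma$ consists of the pull-backs
of the differentials on $C'$ with at most simple poles at the branch
points. If $u$ is the uniformizer at $Q_i$, then $s=u\cdot\sigma u$ is
one on $C'$, and $ds/s=(\lambda_{Q_i}(\sigma)+\cdots)\,du$. The only
relation among the residues on $C'$ is that their sum vanishes. So the
image of $H^0(\omega)^\sigma$ in $k^n$ is $W_\sigma$.

Every $\ZZ_2[\sigma]$-lattice is a direct sum of trivial, sign and
regular representations. Hence $H^0(\omega)^\sigma$ is spanned by the
$\eta_e$ with $\sigma e=\pm e$. It remains to see that $\eta_e$
vanishes at the $Q_i$ when $\sigma e=e$.

If a line bundle on $C'$ has trivial pull-back, then $\sigma$ acts
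trivially on the one-dimensional space of sections of the pull-back,
so the bundle is trivial. Thus $\pi^*$ is injective on $k$-points of
Jacobians, and the Tate module $T'$ of $C'$ has saturated image in
$T$. If $\sigma e=e$, then $2e=\pi^*\pi_*e$, and so $e\in\pi^*T'$.
Then $\eta_e$ is the pull-back of a regular differential, and vanishes
at the $Q_i$.
\end{proof}

\subsection{}

\begin{prop}\label{prop:prescribe}
Let $E\subset\Aut(C)$ be isomorphic to $\ZZ/2$ or to $(\ZZ/2)^2$. In
the second case, suppose that $E$ does not make $C$ a balanced Klein
cover. Then for every fixed point $P$ of $E$, there is
$\psi\in\fm_S^E$ such that $d\psi$ is nonzero at $P$ and vanishes at
the other fixed points of $E$.
\end{prop}

\begin{proof}
Let $P_1,\dots,P_r$ be the fixed points of $E$, and choose
uniformizers at them. We must show that the vectors $(d\psi(P_i))_i$,
for $\psi\in S^E$, span $k^r$. Note that if some vectors span $k^r$,
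then so do their coordinatewise squares.

Suppose that $E=\langle\sigma\rangle$. If $r\le2$, then the vectors
$(\eta_e(P_i))_i$ for $e\in T$ span $k^r$, because $C$ is not
hyperelliptic. The invariant elements $q(e\cdot\sigma e)$ give their
squares. If $r\ge3$, we use the invariant elements $q(e\cdot e')$ with
$\sigma e=-e$ and $\sigma e'=-e'$. By Lemma \ref{lem:values}, their
linear combinations give all coordinatewise products of two vectors of
$W_\sigma$. For distinct $i,j,l$, the space $W_\sigma$ contains
vectors with supports $\{i,j\}$ and $\{i,l\}$, and their product has
support $\{i\}$.

Suppose that $|E|=4$. Let $\sigma,\tau$ be two distinct involutions in
$E$. If $\sigma e=-e$, then $q(e\cdot\tau e)$ is $E$-invariant and
gives the vector $(\eta_e(P_i)^2)_i$. By Lemma \ref{lem:values}, it is
enough to show that the projections of the three spaces $W_\sigma$ to
$k^r$ span it. If some $\sigma$ has a fixed point other than the
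$P_i$, then $W_\sigma$ projects onto $k^r$. Otherwise $C$ is a Klein
cover. It is not balanced, so two of the three hyperplanes $W_\sigma$
of $k^r$ are distinct.
\end{proof}

\section{Main results}\label{sec:main}

We combine the preceding sections into two statements about individual
curves, and deduce Theorem \ref{thm:intro} from them.

\subsection{}

\begin{thm}\label{thm:negative}
Let $C$ be a balanced Klein cover with $\Aut(C)=G$. Then $t$ is not an
immersion at $[C]$. Moreover $[C]$ lies in the closure of a point
$x\in M_g$ such that $k(x)$ is a nontrivial purely inseparable
extension of $k(t(x))$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:xi}, the map $S^G\to R^G$ is not surjective.
This is the first assertion.

Let $Z_1$ be the connected component of the balanced locus $Z_0$
containing $c$. It is smooth by Corollary \ref{cor:tangent}. Let
$x\in M_g$ be the image of its generic point and let $X$ be the
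closure of $x$, with its reduced structure. Suppose that
$k(x)=k(t(x))$. Then $t|_X$ is birational onto the closure of its
image, so it is an immersion on a dense open subset $U\subset X$.

Choose a closed point of $Z_1$ mapping into $U$. Its fiber $C'$ is a
balanced Klein cover with automorphism group $G$. Let $\xi$ be the
vector attached to $C'$. Every $\varphi\in\cO_{M_g,[C']}$ has the same
restriction to $X$ as the pull-back of some
$\psi\in\cO_{A_g,t([C'])}$. So $\varphi$ and $\psi$ have the same
pull-back to $Z_1$. Since $\xi$ is tangent to $Z_1$, Proposition
\ref{prop:xi} (2) gives
\[
\xi(d\varphi)=\xi(d\psi)=0 .
\]
But $\cO_{M_g,[C']}$ is dense in the ring of $G$-invariants of the
deformation ring of $C'$. This contradicts Proposition \ref{prop:xi}
(1).
\end{proof}

\begin{cor}
For every $g\ge6$, there are a finitely generated extension $K$ of $k$
and a $K$-point of $A_g$ which lies in $t(M_g^{\circ})$ but is not the
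image of a $K$-point of $M_g$.
\end{cor}

\begin{proof}
Apply the theorem to the curve of Proposition \ref{prop:exist}. The
point $x$ lies in $M_g^{\circ}$, because this set is open. Take
$K=k(t(x))$.
\end{proof}

\subsection{}

\begin{thm}\label{thm:positive}
Let $C$ be ordinary and not hyperelliptic. Suppose that
\begin{enumerate}
\item no point of $C$ has a stabilizer in $\Aut(C)$ of order divisible
by eight, and
\item no subgroup of $\Aut(C)$ makes $C$ a balanced Klein cover.
\end{enumerate}
Then $t$ is an immersion at $[C]$.
\end{thm}

\begin{proof}
Let $H$ be a Sylow $2$-subgroup of $\Delta=\Aut(C)$. We construct an
$H$-equivariant section of $S\to R$. This shows that $S^H\to R^H$ is
surjective, and then so is $S^\Delta\to R^\Delta$, by averaging over
the odd number of cosets of $H$.

The action of $H$ is weakly ramified, and by (1) Proposition
\ref{prop:module} applies. Choose one point $P$ in each $H$-orbit of
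$B$, and let $\psi_P\in\fm_S$ be the $H_P$-invariant element given by
Proposition \ref{prop:prescribe}. Consider the image of $d\psi_P$ in
$k[B]$, and then in the space of $H$-coinvariants of $k[B]$. The
points not fixed by $H_P$ form $H_P$-orbits of even size, and so
contribute zero. What remains is a nonzero multiple of the class of
$P$. By Nakayama's lemma for the local ring $k[H]$, the images of the
$d\psi_P$ generate $k[B]$. The translates $\gamma\psi_P$, for
$\gamma\in H/H_P$ and the chosen points $P$, are $|B|$ in number.
Hence their differentials map to a basis of $k[B]$.

The kernel of $H^0(\omega^2)\to k[B]$ is a free $k[H]$-module. Since
$\mu$ is surjective, we can lift a $k[H]$-basis of it to $\fm_S$. The
translates of these lifts and the $\gamma\psi_P$ form a set of $3g-3$
elements of $\fm_S$. This set is permuted by $H$, and it maps to a
system of coordinates of $R$. Sending each coordinate back to the
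element it came from defines the required section.
\end{proof}

\subsection{}

\begin{lem}\label{lem:small}
An ordinary non-hyperelliptic curve of genus at most five satisfies
both conditions of Theorem \ref{thm:positive}.
\end{lem}

\begin{proof}
If (1) fails, then by section \ref{sub:weak} a subgroup
$E\cong(\ZZ/2)^3$ has a fixed point. Let $h$ be the genus of $C/E$ and
$n_e$ the number of branch points of index $e$. The Riemann--Hurwitz
formula gives
\[
g=8h+7(n_8-1)+6n_4+4n_2,\qquad n_8\ge1 .
\]
As $3\le g\le5$, we have $g=4$ and $n_8=n_2=1$. Some involution in $E$
then has five fixed points. Its quotient has genus zero, a
contradiction.

If (2) fails, then \eqref{eq:genus} shows that $(h,r)$ is $(0,2)$ or
$(1,1)$. The kernel of $N$ has codimension at most $h$ in
$H^0(\omega)$, because the trace of a regular differential is regular.
In the first case, Lemma \ref{lem:residue} with $m=1$ shows that
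$P_1+P_2$ imposes dependent conditions on $H^0(\omega)$. In the second
case, the two functionals of that lemma vanish on a subspace of
codimension at most one, so $2P_1$ imposes dependent conditions. In
either case $C$ is hyperelliptic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Clearly (1) implies (2). If $g\ge6$, then Proposition \ref{prop:exist}
and Theorem \ref{thm:negative} give a point $x$ with
$k(x)\ne k(t(x))$ whose closure meets the open set $M_g^{\circ}$. Then
$x\in M_g^{\circ}$, so (2) implies (3). Finally (3) implies (1) by
Lemma \ref{lem:small}, Theorem \ref{thm:positive} and section
\ref{sub:imm}.
\end{proof}

\end{document}
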